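\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rips}{Rips}
\DeclareMathOperator{\wfs}{wfs}
\newcommand{\Cech}{\operatorname{\check{C}ech}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\langle #1\rangle}

\title{Polynomial-Time Computation of Homotopy Images}
\author{Claude}
\date{Autonomous unpublished manuscript}

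\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that computes the image of an inclusion of finite simplicial complexes as a homotopy type, in polynomial time for every fixed dimension.
It applies whenever the inclusion factors, up to homotopy, as a split epimorphism onto a simply connected space followed by a split monomorphism.
The factorization is not part of the input, the two complexes need not be simply connected, and the output is a finite simplicial complex.
As a consequence, a simply connected shape in any fixed dimension can be reconstructed up to homotopy from a noisy sample in polynomial time, under the same weak feature size condition that is used to infer its homology.
For an arbitrary connected shape, the algorithm reconstructs the suspension.
\end{abstract}

\section{Introduction}
A basic principle of topological data analysis is that noise is removed by passing to the \emph{image} of a map.
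Suppose that a compact set $A\subseteq\R^D$ is known only through a finite sample $S$ at Hausdorff distance less than $\eps$.
For small $\eta>0$, the open offsets of the two sets are nested,
\begin{equation}\label{eq:offsets}
A^{\eta}\subseteq S^{\eps}\subseteq A^{2\eps}\subseteq S^{3\eps}\subseteq A^{4\eps}.
\end{equation}
If the \emph{weak feature size} of $A$ exceeds $4\eps$, then the three offsets of $A$ share one homotopy type~$X$, and
\[
H_*(X)\cong\im\bigl(H_*(S^{\eps})\to H_*(S^{3\eps})\bigr),
\]
as observed by Chazal and Lieutier \cite{CL} and by Cohen-Steiner et al.\ \cite{CEH}.
The offsets of $S$ are modeled by \v{C}ech complexes $L\subseteq K$, so this image is obtained by matrix reduction.
For inclusions of whole filtrations, such images are the subject of \emph{image persistence}, with algorithms due to Cohen-Steiner et al.\ \cite{CEHM} and to Bauer and Schmahl \cite{BS}.
Images also underlie the Steenrod barcodes of Lupo et al.\ \cite{LMT}, which capture part of the structure that homology misses.

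One would like to recover the space $X$ itself.
The polynomial-time methods known for this task need stronger hypotheses, namely lower bounds on the reach \cite{NSW,Tight} or on the $\mu$-reach \cite{CCL,ALS,Kim}, which ensure that a single complex on the sample already has the right homotopy type.
The weak feature size condition gives no such guarantee.
It does imply that the sample determines $X$, and that the homotopy groups of $X$ are the images of those of $L$ in those of $K$ \cite{CL,CO}.
This description is not an algorithm, since noise gives $L$ and $K$ fundamental groups over which we have no control.

Attali and Lieutier \cite{AL} asked whether reconstruction is possible in polynomial time under the weak condition that suffices for Betti numbers.
They found an algorithm with unbounded running time, and they proved that its central test, whether some complex between $L$ and $K$ realizes the image in homology, is NP-complete.
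Attali et al.\ \cite{ABDGL} showed that this hardness persists for complexes in $\R^3$.

We show that polynomial time suffices whenever $X$ is simply connected, provided that the output may be an abstract complex.
The statement behind this involves no geometry.
The inclusions \eqref{eq:offsets} give a factorization up to homotopy
\[
L\xrightarrow{\ r\ }X\xrightarrow{\ i\ }K
\]
in which $r$ has a section and $i$ has a retraction.
We call such a space $X$ a \emph{split image} of the inclusion.
Our main result, Theorem~\ref{thm:main}, says that a simply connected split image can be computed from $L\subseteq K$ alone, in polynomial time for fixed dimension.
To our knowledge, no algorithm with a bound on its running time was known for this problem.

We build on computational homotopy theory.
Brown \cite{Brown} showed how to compute the Postnikov tower of a given simply connected complex, and \v{C}adek et al.\ \cite{CKMVW} did so in polynomial time.
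In our setting the space is not given, and two obstacles arise.
First, finding the section or the retraction is a lifting or extension problem, and such problems are undecidable in general, even for simply connected spaces \cite{Ext}.
We never compute either map.
Instead, we construct the Postnikov tower of $X$ together with a factorization through it, and we show that each stage is obtained by solving a system of linear equations over $\Z$.
An arbitrary solution is correct, so no choice ever has to be revised.
Here we use the method of Filakovsk\'y and Vok\v{r}\'inek \cite{FV} for computing homotopies.

Second, a Postnikov tower is infinite.
The usual way to turn it into a finite complex is to attach cells along spheres, and Filakovsk\'y et al.\ \cite{FFWZ} showed that simplicial spheres representing homotopy classes can need exponentially many simplices.
We avoid this by letting the complex grow through horn fillings.
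These can record a calculation with integers in binary notation, at constant cost for each step.

The result has limits.
For a shape with nontrivial fundamental group we obtain only the suspension.
The output is not embedded in $\R^D$, so the embedded form of the question in \cite{AL} is not settled here.
The degree of the polynomial grows with the dimension, and we make no claim of practical efficiency.

\subsubsection*{Contributions}
\begin{itemize}
\item We compute simply connected split images as finite complexes, in polynomial time for fixed dimension (Theorem~\ref{thm:main}).
\item We compute each fixed homotopy group and Postnikov stage of the image, with no assumption on the fundamental groups of the input (Theorem~\ref{thm:postnikov}).
\item We reconstruct simply connected shapes, and suspensions of all connected shapes, from an $\eps$-sample whenever the weak feature size exceeds $4\eps$ (Corollary~\ref{cor:samples}). A variant uses only a pair of Vietoris--Rips complexes.
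\end{itemize}

\subsubsection*{Outline}
Section~\ref{sec:towers} collects the tools for computing with maps into Postnikov towers.
The main theorem is stated at the start of Section~\ref{sec:images}.
We construct the Postnikov tower of the image in Section~\ref{sec:postnikov}.
Section~\ref{sec:expansions} develops the calculus of horn fillings, which is used in Section~\ref{sec:assembling} to assemble a finite complex.
The application to samples follows in Section~\ref{sec:samples}.

\subsubsection*{Notation and Conventions}
We work with simplicial sets \cite{May}, and homotopy theoretic terms refer to their realizations.
Homotopies are free, and simply connected spaces are connected.
A simplicial set is \emph{finite} if it has finitely many nondegenerate simplices, and \emph{$1$-reduced} if its $1$-skeleton is a point~$*$.
Chains and cochains are normalized, and homology has integer coefficients.
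For a map $u\colon B\to P$, we write $H_*(u)$ and $H^*(u;G)$ for the homology and cohomology of its mapping cone.
The cochains of the cone are
\[
C^{n+1}(u;G)=C^{n+1}(P;G)\oplus C^{n}(B;G),\qquad \delta(y,c)=(\delta y,\,u^*y-\delta c).
\]
All dimensions and degrees are bounded in terms of fixed parameters, and \emph{compute} always means compute in polynomial time.
Integers are written in binary.
Linear systems, kernels and images over finitely generated abelian groups can then be computed \cite{KB}.

\section{Linear Algebra for Postnikov Towers}\label{sec:towers}
The results of this section are known in substance.
We state them in the form that we need, beginning with the framework of \cite[Section 2]{CKMVW} for infinite simplicial sets that depend on the input of an algorithm.

A simplicial map, chain map or cochain is called \emph{effective} if, in each fixed degree, it can be evaluated in time polynomial in the sizes of the input and of the argument.
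Finite data computed along the way count as part of the input.
A chain complex $C$ with \emph{polynomial-time homology} comes with a chain homotopy equivalence to a complex of finitely generated free abelian groups whose boundary matrices can be computed, and the chain maps and homotopies in both directions are effective.
Linear algebra in the small complex then lets us compute $H_n(C)$ and $H^n(C;G)$, with generators represented by cycles and by effective cocycles.
It also lets us find the class of a cycle or an effective cocycle and, if this class is zero, a chain or an effective cochain with the given (co)boundary.

\begin{defi}
A \emph{tower} of height $n$ with finitely generated abelian groups $G_2,\dots,G_n$ is a sequence $P_1=*,P_2,\dots,P_n$ in which $P_k$ is the pullback of the standard fibration $\mathrm E(G_k,k)\to\mathrm K(G_k,k+1)$ along a cocycle $z_k\in Z^{k+1}(P_{k-1};G_k)$.
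It is \emph{effective} if all $z_k$ are effective and all $P_k$ have polynomial-time homology.
\end{defi}

Each $P_k$ is a $1$-reduced Kan complex with homotopy groups $G_2,\dots,G_k$, and the projection $\pr\colon P_k\to P_{k-1}$ is a principal fibration with fiber $\mathrm K(G_k,k)$.
A simplicial map $B\to P_k$ is the same as a pair $(u,c)$, where
\[
u\colon B\to P_{k-1},\qquad c\in C^k(B;G_k),\qquad \delta c=u^*z_k .
\]
In particular, the identity of $P_k$ is a pair $(\pr,e)$.
The \emph{tautological cochain} $e$ restricts to the fundamental cocycle of the fiber.

\begin{thm}[\v{C}adek et al.\ {\cite[Section 3, Corollary 3.18, Theorem 4.1]{CKMVW}}]\label{thm:ckmvw}
Fix $n\ge2$.
\begin{enumerate}
\item[(a)] An effective tower of height $n-1$, a finitely generated abelian group $G_n$ and an effective cocycle $z_n$ determine an effective tower of height $n$.
\item[(b)] For a finite $1$-reduced simplicial set $K$, one can compute an effective tower $Q$ of height $n$ and compatible simplicial maps $\kappa_k\colon K\to Q_k$ that induce isomorphisms on homotopy groups up to degree $k$.
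\item[(c)] The mapping cone of a map from a finite simplicial set to a stage of an effective tower has polynomial-time homology.
\end{enumerate}
\end{thm}

Lifting through a single stage is a linear problem; compare \cite[Section 3]{CKV}.

\begin{lem}\label{lem:extend}
Let $P$ be an effective tower and let $B'\subseteq B$ be finite.
\begin{enumerate}
\item[(a)] Given $u\colon B\to P_{n-1}$ and a lift of $u|_{B'}$ to $P_n$, one can compute an extension to a lift of $u$ whenever there is one.
\item[(b)] If $H_*(B,B')=0$, every map $B'\to P_n$ extends to $B$, and an extension can be computed.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) asks for a solution of $\delta c=u^*z_n$ with $c|_{B'}$ prescribed.
The obstruction lies in $H^{n+1}(B,B';G_n)$, so (b) follows by applying (a) once for each stage.
\end{proof}

Next, we need to know when two lifts are homotopic.
For a finite simplicial set $L$ and a map $v\colon L\to P_n$, let $\Gamma_n(v)$ be the fundamental group of $\Map(L,P_n)$ at $v$.
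Its elements are represented by \emph{loops}, that is, maps $L\times\Delta^1\to P_n$ that restrict to $v$ at both ends.
The next lemma is due to Filakovsk\'y and Vok\v{r}\'inek \cite{FV}.
We include a proof that makes the running time explicit.

\begin{lem}\label{lem:homotopies}
Let $P$ be an effective tower, let $L$ be finite, and let $v=(u,c)\colon L\to P_n$.
\begin{enumerate}
\item[(a)] The cocycles $\gamma$ with $(u,c+\gamma)\simeq(u,c)$ are the representatives of a subgroup $I(u)\subseteq H^n(L;G_n)$, and generators of $I(u)$ can be computed.
\item[(b)] The group $\Gamma_n(v)$ is nilpotent of class less than $n$, and loops generating it can be computed.
\item[(c)] Given a map $v'\simeq v$, one can compute a homotopy $L\times\Delta^1\to P_n$ from $v'$ to $v$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $n$, noting that (b) and (c) are trivial for $P_1$.
The map $\Map(L,P_n)\to\Map(L,P_{n-1})$ is a principal fibration over its image, with group $\Map(L,\mathrm K(G_n,n))$.
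The components of the fiber over $u$ therefore form a torsor over $H^n(L;G_n)$, and monodromy is a homomorphism $\mu$ in an exact sequence
\[
H^{n-1}(L;G_n)\longrightarrow\Gamma_n(v)\longrightarrow\Gamma_{n-1}(u)\xrightarrow{\ \mu\ }H^n(L;G_n).
\]
The first map has central image, which gives nilpotency.
We evaluate $\mu$ on a loop by lifting it with Lemma~\ref{lem:extend}(a) and subtracting the cochains at its two ends.
Since $I(u)=\im\mu$, part (a) follows from the generators $\omega_1,\dots,\omega_m$ of $\Gamma_{n-1}(u)$ provided by induction.

We can also compute a loop representing any word in the $\omega_k$ with exponents written in binary.
By repeated squaring, the word is obtained from polynomially many products and inversions.
Start with a wedge $T'$ of $m$ circles, and for each operation add an edge and a triangle by filling a horn.
The result $T$ satisfies $H_*(T,T')=0$, so the map $L\times T'\to P_{n-1}$ given by the $\omega_k$ extends to $L\times T$ by one application of Lemma~\ref{lem:extend}(b).
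Its restriction to the last edge is the desired loop.
Homotopies can be concatenated in the same way.

The group $\ker\mu$ is generated by the commutator subgroup and the words $\omega_1^{t_1}\cdots\omega_m^{t_m}$, where $t$ runs through a basis of the lattice defined by $\sum t_k\mu(\omega_k)=0$.
By nilpotency, the commutator subgroup is generated by the iterated commutators of the $\omega_k$ of lengths $2,\dots,n$, and there are polynomially many of these.
Lift each generator of $\ker\mu$ to a loop at $v$ using Lemma~\ref{lem:extend}(a).
Add the loops obtained by changing the constant loop by generators of $Z^n(L\times\Delta^1,L\times\partial\Delta^1;G_n)$.
By exactness, the resulting loops generate $\Gamma_n(v)$, proving (b).

For (c), compute a homotopy from $\pr v'$ to $u$ and lift it starting at $v'$.
The lift ends at some $(u,c+\gamma)$ with $[\gamma]\in\im\mu$.
Find a word with monodromy $-[\gamma]$ and append its loop to the homotopy.
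The new homotopy has a lift from $v'$ to $v$, which Lemma~\ref{lem:extend}(a) computes.
\end{proof}

\section{Computing Homotopy Images}\label{sec:images}

\begin{defi}
A \emph{split image} of a map $f\colon L\to K$ is a space $X$ with maps $r\colon L\to X$ and $i\colon X\to K$ such that $ir\simeq f$ and such that there are maps $s\colon X\to L$ and $q\colon K\to X$ with $rs\simeq\id_X$ and $qi\simeq\id_X$.
\end{defi}

Split images are unique up to homotopy equivalence.
Indeed, if primes denote a second one, then $q'ir\simeq r'$ and $qi'r'\simeq r$, and composing with the sections shows that $q'i$ and $qi'$ are mutually inverse up to homotopy.

\begin{ex}\label{ex:sandwich}
Suppose that in a sequence $X_0\to L\to X_1\to K\to X_2$ the composites $X_0\to X_1$ and $X_1\to X_2$ are homotopy equivalences.
Then $X_1$ is a split image of $L\to K$.
\end{ex}

We can now state the main result.

\begin{thm}\label{thm:main}
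For every fixed $d\ge2$ there is a polynomial-time algorithm with the following behavior.
Its input is a simplicial map $f\colon L\to K$ of finite simplicial sets of dimension at most $d$ that has a simply connected split image $X$.
Its output is a finite simplicial set $Y$ and a simplicial map $\lambda\colon L\to Y$ for which there is a homotopy equivalence $\psi\colon Y\to X$ with $\psi\lambda\simeq r$.
A finite simplicial complex homotopy equivalent to $X$ can be computed as well.
\end{thm}

None of $X,r,i,s,q$ is given to the algorithm.
The hypothesis is a promise and cannot be tested, since for $f=\id$ it says that $L$ is simply connected.

\subsection{Postnikov Towers of Images via Linear Systems}\label{sec:postnikov}
Let $f$ and $X$ be as in Theorem~\ref{thm:main}.
As $X$ is simply connected, $q$ is null-homotopic on $\sk_1K$, and so it factors through $K/\sk_1K$ up to homotopy.
Hence $X$ is also a split image of $L\to K/\sk_1K$, and we may assume that $K$ is $1$-reduced.
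The domain $L$ is left unchanged.

Compute a tower $Q$ for $K$ as in Theorem~\ref{thm:ckmvw}(b), with groups $G_n$ and cocycles $z_n$.
Put
\[
g_n=\kappa_nf\colon L\to Q_n,\qquad \iota_n=\kappa_ni\colon X\to Q_n,\qquad F_n=\im\pi_n(\iota_n)\subseteq G_n .
\]
We know $g_n$, but neither $\iota_n$ nor $F_n$.
Since $i$ has a retraction, $\iota_n$ maps $\pi_k(X)$ isomorphically onto $F_k$ for $2\le k\le n$.

\begin{defi}
An \emph{approximation} of height $n$ consists of an effective tower $P$ with groups $F_2,\dots,F_n$, a simplicial map $a\colon L\to P_n$, and an effective simplicial map $b\colon P_n\to Q_n$, such that $b$ induces the inclusions $F_k\subseteq G_k$ on homotopy groups and $ba\simeq g_n$.
\end{defi}

\begin{thm}\label{thm:postnikov}
For every fixed $n$, an approximation of height $n$ can be computed.
In particular, so can $\pi_n(X)$ for $n\ge2$.
\end{thm}

We prove this through a series of lemmas.
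The first shows that every approximation describes the Postnikov stage of $X$, whatever choices went into it.

\begin{lem}\label{lem:rigid}
For an approximation of height $n$, the map $\phi=as\colon X\to P_n$ induces isomorphisms on homotopy groups up to degree $n$, and we have $b\phi\simeq\iota_n$ and $\phi r\simeq a$.
\end{lem}
\begin{proof}
We have $b\phi\simeq g_ns\simeq\iota_nrs\simeq\iota_n$.
In degrees $k\le n$, both $b$ and $\iota_n$ are injective on homotopy groups with image $F_k$, which gives the first claim.
Because $P_n$ has no homotopy above degree $n$, there is a map $t\colon Q_n\to P_n$ with $t\kappa_n\simeq\phi q$.
Then $tb\phi\simeq t\kappa_ni\simeq\phi$, so $tb$ induces isomorphisms on all homotopy groups and is a homotopy equivalence.
Applying $t$ to $ba\simeq g_n\simeq\iota_nr\simeq b\phi r$ and cancelling $tb$ gives $a\simeq\phi r$.
\end{proof}

Now let $n\ge2$ and fix an approximation of height $n-1$.
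Write $P=P_{n-1}$ and $y=b^*z_n\in Z^{n+1}(P;G_n)$.
For any map $u\colon B\to P$, a lift $(bu,c)\colon B\to Q_n$ of $bu$ is the same as a cocycle $(y,c)$ of the cone of $u$.
We denote its class by
\[
\theta_c\in H^{n+1}(u;G_n).
\]
Since $\pi_n(P)=\pi_{n+1}(P)=0$, any map $\sigma\colon S^n\to B$ becomes null-homotopic in $P$, uniquely up to homotopy.
It therefore defines a class $\zeta_\sigma\in H_{n+1}(u)$, which we orient so that its boundary in $H_n(B)$ is the Hurewicz class of $\sigma$.

\begin{lem}\label{lem:evaluate}
For every lift $(bu,c)$, the value $\theta_c(\zeta_\sigma)\in G_n=\pi_n(Q_n)$ is the class of $(bu,c)\circ\sigma$.
\end{lem}
\begin{proof}
The maps $(bu,c)$ and $b$ form a morphism from $u$ to $\pr\colon Q_n\to Q_{n-1}$, along which $(z_n,e)$ pulls back to $(y,c)$.
By naturality, it suffices to evaluate $(z_n,e)$ on the class of a sphere in $Q_n$.
Such a sphere can be moved into the fiber, with the constant null-homotopy in $Q_{n-1}$.
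There the claim holds because $e$ is the fundamental cocycle.
\end{proof}

We take $u=a$ and call a cochain $c\in C^n(L;G_n)$ \emph{admissible} if $(ba,c)$ is a map homotopic to $g_n$.
An admissible cochain can be computed by finding a homotopy from $g_{n-1}$ to $ba$ with Lemma~\ref{lem:homotopies}(c) and lifting it.
By Lemma~\ref{lem:homotopies}(a), all others are obtained by adding the cocycles that represent the computable subgroup $I=I(ba)$ of $H^n(L;G_n)$.
This freedom matters, as the following example shows.

\begin{ex}
Let $f$ be the projection from $L=S^2\times S^1$ onto the first summand $X=S^2$ of $K=S^2\vee S^2$.
For $n=3$, the subgroup $I\subseteq H^3(L;G_3)\cong\pi_3(K)$ consists of the Whitehead products of the first sphere with elements of $\pi_2(K)$.
The product of the two spheres does not lie in $F_3$, so for some admissible $c$ the class $\theta_c$ takes values outside $F_3$.
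\end{ex}

The unknown factorization guarantees that a good choice exists.

\begin{lem}\label{lem:exists}
For some admissible $c$, the class $\theta_c$ lies in the image of $H^{n+1}(a;F_n)\to H^{n+1}(a;G_n)$.
\end{lem}
\begin{proof}
Replacing $X$ by a Kan complex and then by the mapping cylinder of $r$, we may assume that $r$ is an inclusion $L\subseteq X$.
By Lemma~\ref{lem:rigid} and homotopy extension, we may represent $\phi$ by a simplicial map with $\phi|_L=a$.
Since $b\phi\simeq\iota_{n-1}$, there is a lift $(b\phi,\tilde c)\colon X\to Q_n$ homotopic to $\iota_n$.
The restriction $c=\tilde c|_L$ is admissible.

The map $\phi$ is $n$-connected, and $X$ is simply connected.
By the relative Hurewicz theorem, $H_n(\phi)=0$, and $H_{n+1}(\phi)$ consists of the classes $\zeta_\sigma$ of spheres in $X$.
Thus $H^{n+1}(\phi;G)=\Hom(H_{n+1}(\phi),G)$ for every abelian group $G$.
By Lemma~\ref{lem:evaluate}, the homomorphism $\theta_{\tilde c}$ has image $F_n$, so it comes from $H^{n+1}(\phi;F_n)$.
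Restricting from the cone of $\phi$ to the cone of $a$ proves the claim.
\end{proof}

It remains to identify $F_n$.
We do so by discarding all homology classes that are sensitive to the choice of $c$.

\begin{lem}\label{lem:group}
Let $N\subseteq H_{n+1}(a)$ be the subgroup of classes whose boundary in $H_n(L)$ is annihilated by every element of $I$.
Then $F_n=\theta_c(N)$ for every admissible $c$.
\end{lem}
\begin{proof}
The difference $\theta_{c+\gamma}(\zeta)-\theta_c(\zeta)$ is the value of $\gamma$ on the boundary of $\zeta$.
So $N$ consists exactly of those $\zeta$ for which $\theta_c(\zeta)$ is the same for all admissible $c$.
Lemma~\ref{lem:exists} now gives $\theta_c(N)\subseteq F_n$.
Conversely, let $\tau\colon S^n\to X$ and put $\sigma=s\tau$.
By Lemma~\ref{lem:evaluate}, for every admissible $c$ we have $\theta_c(\zeta_\sigma)=[g_ns\tau]=[\iota_n\tau]$.
Hence $\zeta_\sigma\in N$, and these values exhaust $F_n$.
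\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:postnikov}]
The approximation of height $1$ is trivial.
Given one of height $n-1$, compute an admissible $c$ and generators of $I$.
By Theorem~\ref{thm:ckmvw}(c), we can compute in the homology and cohomology of $a$, and so we obtain $F_n\subseteq G_n$ from Lemma~\ref{lem:group}.
Next, solve the linear equation
\[
\theta_c+[(0,\gamma)]=\theta'\quad\text{in } H^{n+1}(a;G_n)
\]
for $[\gamma]\in I$ and $\theta'\in H^{n+1}(a;F_n)$.
A solution exists by Lemma~\ref{lem:exists}.
Replace $c$ by the admissible cochain $c+\gamma$, and represent $\theta'$ by an effective cocycle $(y',c')$ with values in $F_n$.
We can then compute an effective cochain $(w,w')$ with coboundary $(y,c)-(y',c')$, which means that
\[
y=y'+\delta w,\qquad c=c'+a^*w-\delta w'.
\]

Let $P_n$ be the stage over $P$ defined by $F_n$ and $y'$, with tautological cochain $e'$.
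The extended tower is effective by Theorem~\ref{thm:ckmvw}(a).
Define
\[
a_n=(a,c')\colon L\to P_n,\qquad b_n=(b\circ\pr,\ e'+\pr^*w)\colon P_n\to Q_n .
\]
These are simplicial maps, because $\delta c'=a^*y'$ and $\delta(e'+\pr^*w)=\pr^*y$.
The map $b_n$ is effective, covers $b$, and is induced by the inclusion $F_n\subseteq G_n$ on the fiber over $*$.
Finally, $b_na_n=(ba,c+\delta w')$ is homotopic to $g_n$.
This is an approximation of height $n$.
Each stage takes polynomial time, and the number of stages is fixed.
\end{proof}

\subsection{Short Expansions}\label{sec:expansions}
To pass from a tower to a finite complex, we need a version of the relative Hurewicz theorem with a polynomial bound on sizes.
All simplicial sets in this subsection are $1$-reduced, and $j\ge2$ is fixed.

\begin{defi}
An \emph{expansion} of $Y$ is obtained by finitely many \emph{horn fillings}, each of which attaches $\Delta^n$ along a map $\Lambda^n_k\to Y$ with $n\ge3$.
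A \emph{$j$-pair} is a pair $(Z,Y)$ with $\sk_{j-1}Z\subseteq Y$.
An \emph{expansion} of a $j$-pair is obtained by finitely many steps, each of which either fills a horn of $Y$ in both $Y$ and $Z$, or fills a horn with $n\ge j+1$ in $Z$ only.
\end{defi}

Expansions add no edges, preserve homotopy types, and turn $j$-pairs into $j$-pairs.
Every $j$-simplex $x$ of a $j$-pair has a class $[x]\in H_j(Z,Y)$.
A \emph{witness} for $x$ is a $(j+1)$-simplex that has $x$ as one of its faces and has all its other faces in $Y$.
If $x$ has a witness, then $[x]=0$.

\begin{prop}\label{prop:short}
Let $(Z,Y)$ be a finite $j$-pair.
\begin{enumerate}
\item[(a)] Given a class in $H_j(Z,Y)$, one can compute an expansion containing a $j$-simplex that represents it.
\item[(b)] Given a $j$-simplex $x$ with $[x]=0$, one can compute an expansion containing a witness for $x$.
\end{enumerate}
The dimensions of the new simplices are bounded in terms of $j$.
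\end{prop}

Several requests can be served at once, by gluing the corresponding expansions along $Z$.
We start with the statement without any bounds.

\begin{lem}\label{lem:kan}
Expansions as in Proposition~\ref{prop:short}(a) and (b) exist.
\end{lem}
\begin{proof}
Perform all permitted horn fillings, and repeat this countably often.
Every simplex of the resulting pair $(\hat Z,\hat Y)$ lies in an expansion of $(Z,Y)$.
Both members are Kan complexes, since horns with $n\le2$ are constant and horns of $\hat Z$ with $n\le j$ lie in $\hat Y$.
The pair is $(j-1)$-connected and $\hat Y$ is simply connected, so $\pi_j(\hat Z,\hat Y)\cong H_j(\hat Z,\hat Y)$.
In a pair of Kan complexes, every element of $\pi_j$ is represented by a simplex, which gives (a).
A simplex representing zero is homotopic relative to its boundary to a simplex of $\hat Y$.
Such a homotopy is given by a single $(j+1)$-simplex whose remaining faces are degenerate \cite[Chapter I]{May}, and this simplex is a witness.
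\end{proof}

Up to isomorphism, there are only finitely many $j$-pairs of dimension at most $j+1$ with a bounded number of nondegenerate simplices.
We will apply Lemma~\ref{lem:kan} only to such pairs, and only to classes that are signed sums of at most $j+2$ simplices.
The answers can therefore be stored in a finite table depending on $j$.
The table is used to carry out a calculation in $H_j(Z,Y)$ one small step at a time.

\begin{proof}[Proof of Proposition~\ref{prop:short}]
We grow an expansion, which we keep denoting by $(Z,Y)$.
For a simplicial subset $U\subseteq Z$, an expansion of $(U,U\cap Y)$ induces one of $(Z,Y)$ by pushout.
A \emph{relation} is an equation stating that a signed sum of at most $j+2$ classes of $j$-simplices is zero, with repetitions allowed.
It \emph{holds in $U$} if its simplices belong to $U$ and it is true in $H_j(U,U\cap Y)$.
We use two operations.

\emph{Naming.}
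Given a signed sum of at most $j+2$ simplices, apply part (a) of Lemma~\ref{lem:kan} to the subset they generate.
We obtain a simplex, called a \emph{name} of the sum, whose class equals the sum in the $(j+1)$-skeleton of the expanded subset.
This skeleton has at most $C_0$ nondegenerate simplices, where $C_0$ depends only on $j$.
Put $C=C_0+2^{j+2}$.
A relation is \emph{certified} if we have recorded a subset in which it holds, of dimension at most $j+1$ and with at most $C$ nondegenerate simplices.
In particular, the defining relation of a name with at most three summands is certified.

\emph{Inference.}
Suppose that a relation is an integer linear combination of at most $2j+8$ certified relations, up to simplices of $Y$.
Create a name $x$ for its signed sum, with associated subset $U$.
Then $[x]=0$ holds in the union of $U$ and the recorded subsets, which has bounded size.
Apply part (b) of Lemma~\ref{lem:kan} to this union to add a witness $\sigma$ for $x$.
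The relation now holds in the union of $U$ and the subset generated by $\sigma$, so it is certified with the same constant $C$.

Each operation adds a bounded number of simplices, and it remains to show that polynomially many operations suffice.
Let $x_1,\dots,x_M$ be the nondegenerate $j$-simplices of the original $Z$ outside $Y$, and identify its group of relative $j$-chains with $\Z^M$.
From here on we omit the brackets around classes of simplices.
Every name introduced below is created once, when it is first needed.

For an integer $m$, write $m=2m'+m_0$ with $m_0\in\{0,1\}$.
Let $\nm{0}_k$ be the degenerate simplex at $*$, let $\nm{-1}_k$ name $-x_k$, and for all other $m$ let $\nm{m}_k$ name $2\nm{m'}_k+m_0x_k$.
The relation
\begin{equation}\label{eq:digit}
\nm{m}_k=2\nm{m'}_k+m_0x_k
\end{equation}
is then certified for all $m$, by inference when $m\in\{0,-1\}$.
For $\epsilon\in\{0,1\}$ we can certify
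\begin{equation}\label{eq:carry}
\nm{m}_k+\nm{n}_k+\epsilon x_k=\nm{m+n+\epsilon}_k
\end{equation}
by following binary addition.
Indeed, with the carry $\epsilon'=\lfloor(m_0+n_0+\epsilon)/2\rfloor$, it is a linear combination of three instances of \eqref{eq:digit} and the relation \eqref{eq:carry} for $(m',n',\epsilon')$.
After logarithmically many steps we reach $m,n\in\{0,-1\}$, where \eqref{eq:carry} follows from at most three defining relations.

For vectors, let the empty tuple be named by the degenerate simplex at $*$, and let $\nm{v_1,\dots,v_k}$ name $\nm{v_1,\dots,v_{k-1}}+\nm{v_k}_k$.
For $v\in\Z^M$, the simplex $\nm v$ represents the class of $v$, which proves (a).
Using \eqref{eq:carry} and a bounded number of inferences for each coordinate, we can certify
\begin{equation}\label{eq:add}
\nm v+\nm w=\nm{v+w},\qquad \nm 0=0,\qquad \nm{e_k}=x_k
\end{equation}
for given $v,w\in\Z^M$ and for the unit vectors $e_k$.

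For (b), we may assume that $x=x_1$.
Compute integers $t_\tau$ with $e_1=\sum_\tau t_\tau\,\partial\tau$, where $\tau$ runs through the nondegenerate $(j+1)$-simplices of the original $Z$.
The relation saying that the alternating sum of the faces of $\tau$ vanishes is certified by the subset generated by $\tau$.
Combining it with \eqref{eq:add} for the $j+2$ partial sums certifies $\nm{\partial\tau}=0$.
Moreover, from $\nm v=0$ and $\nm w=0$ we can infer $\nm{v\pm w}=0$ using \eqref{eq:add}.
By repeated doubling, $e_1$ is obtained from the vectors $\partial\tau$ by polynomially many additions and subtractions of vectors of polynomial size.
We thus certify $\nm{e_1}=0$ and then $x=0$.
A last application of Lemma~\ref{lem:kan} to the recorded subset gives a witness for $x$.
\end{proof}

\subsection{Assembling a Finite Complex}\label{sec:assembling}
Let $P$ be the top stage of an effective tower.
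By a \emph{complex over $P$} we mean a finite $1$-reduced simplicial set with a simplicial map to $P$.
By Lemma~\ref{lem:extend}(b), every expansion of a complex over $P$ can again be made into a complex over $P$, and we do so without further comment.
For such a complex $Y$, we write $H_k(P,Y)$ for the homology of its map to $P$.
These groups do not change under expansions.

\begin{lem}\label{lem:carrier}
Given complexes $Y\subseteq Z$ over $P$ and a fixed $k$, one can compute a complex $Z^+\supseteq Z$ over $P$ such that $H_k(Z^+,Y)\to H_k(P,Y)$ is onto and the kernel of $H_k(Z,Y)\to H_k(P,Y)$ maps to zero in $H_k(Z^+,Y)$.
\end{lem}
\begin{proof}
Using Theorem~\ref{thm:ckmvw}(c), compute cycles that generate $H_k(P,Y)$, and chains that bound the images of cycles generating the kernel.
Let $W\subseteq P$ be the simplicial subset generated by the image of $Z$ and by the simplices of $P$ that occur in these chains.
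It has polynomial size.
Let $Z^+$ be the reduced mapping cylinder of $Z\to W$, which is $1$-reduced and maps to $P$ through $W$.
Then $H_k(Z^+,Y)$ is the homology of the cone of $Y\to W$, and this cone contains all the chosen chains.
\end{proof}

The next proposition says that, after a short expansion, a highly connected map has the lifting property of a highly connected fibration.

\begin{prop}\label{prop:lift}
Fix $j\ge1$, and let $Y\subseteq Z$ be complexes over $P$ with $H_k(P,Y)=0$ for $k\le j$.
Then one can compute an expansion $Y'$ of $Y$ and a map $\lambda\colon Y\cup\sk_jZ\to Y'$ over $P$ that is the identity on $Y$.
\end{prop}
\begin{proof}
For $j=1$ there is nothing to do, so let $j\ge2$.
Applying the case $j-1$ and forming the pushout $Z\cup_\lambda Y'$, we can map $(Z,Y)$ over $P$ to a $j$-pair whose second member is an expansion of $Y$.
We call this step \emph{compression}.

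Compress $(Z,Y)$ to a $j$-pair $(Z_1,Y_1)$.
Since $H_j(P,Y_1)=0$, Lemma~\ref{lem:carrier} yields $Z_1^+$ such that $H_j(Z_1,Y_1)\to H_j(Z_1^+,Y_1)$ is zero.
Compress $(Z_1^+,Y_1)$ to a $j$-pair $(Z_2,Y_2)$.
The composite $Z\to Z_2$ is the identity on $Y$ and sends $\sk_{j-1}Z$ into $Y_2$.
It sends the nondegenerate $j$-simplices of $Z$ outside $Y$ to simplices $x_1,\dots,x_m$ whose classes in $H_j(Z_2,Y_2)$ vanish.

By Proposition~\ref{prop:short}(b), we can compute an expansion $(Z_3,Y_3)$ containing a witness $\sigma_l$ for each $x_l$.
The faces of $\sigma_l$ other than $x_l$ form a horn in $Y_3$.
Let $Y'$ be obtained from $Y_3$ by filling these $m$ horns with new simplices.
Sending the $l$th filler to $\sigma_l$ defines a map $Y'\to Z_3$, and hence a map to $P$.
The new face of this filler has the same boundary and the same image in $P$ as $x_l$.
We define $\lambda$ by these faces on the $j$-simplices, and by the composite $Z\to Z_2$ on $Y\cup\sk_{j-1}Z$.
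The case $j-1$ was used twice, so the running time is polynomial for fixed $j$.
\end{proof}

\begin{lem}\label{lem:cells}
Fix $k\ge2$, and let $Y$ be a complex over $P$ with $H_l(P,Y)=0$ for $l<k$.
Given classes $\zeta_1,\dots,\zeta_m\in H_k(P,Y)$, one can compute an expansion $Y'$ of $Y$ and a complex $Y''$ over $P$ that is obtained from $Y'$ by attaching exactly $m$ simplices of dimension $k$ representing these classes.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:carrier} with $Z=Y$ and compress the resulting pair using Proposition~\ref{prop:lift} for $j=k-1$.
This gives a $k$-pair over $P$ whose $k$th homology maps onto $H_k(P,Y)$, and preimages of the $\zeta_l$ can be computed.
By Proposition~\ref{prop:short}(a), these preimages are represented by $k$-simplices in an expansion $(Z',Y')$.
Their boundaries lie in $Y'$, and we attach a new copy of each of them to $Y'$.
\end{proof}

The pieces now combine to give the main result.

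\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute an approximation of height $d+1$ by Theorem~\ref{thm:postnikov}, and let $P=P_{d+1}$.
By Lemma~\ref{lem:rigid}, the map $\phi\colon X\to P$ is $(d+2)$-connected and satisfies $\phi r\simeq a$.
As a homotopy retract of $L$, the space $X$ has no homology above degree $d$.
Hence $H_{d+1}(P)=0$.

Start with $Y_1=*$.
For $k=2,\dots,d$, obtain $Y_k$ from $Y_{k-1}$ by applying Lemma~\ref{lem:cells} to generators of $H_k(P,Y_{k-1})$.
By the exact sequence of a triple, $H_l(P,Y_k)=0$ for $l\le k$.
Moreover, $Y_k$ is homotopy equivalent to a CW complex of dimension at most $k$.
In particular, $H_d(Y_d)$ is free, and the exact sequence
\[
0=H_{d+1}(P)\longrightarrow H_{d+1}(P,Y_d)\longrightarrow H_d(Y_d)
\]
shows that $H_{d+1}(P,Y_d)$ is free as well.
Apply Lemma~\ref{lem:cells} once more, this time to a basis of this group, and call the result $p\colon Y\to P$.
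We then have $H_l(P,Y)=0$ for $l\le d+1$, so $p$ is an isomorphism on homology up to degree $d$.
The boundaries of the last cells are linearly independent in $H_d(Y_d)$, so $Y$ has no homology above degree $d$.

Since $Y$ is homotopy equivalent to a CW complex of dimension at most $d+1$, there is a map $\psi\colon Y\to X$ with $\phi\psi\simeq p$.
It is a homology isomorphism between simply connected spaces, and therefore a homotopy equivalence.

As $P$ is $1$-reduced, the map $a$ factors through $L/\sk_1L$.
Apply Proposition~\ref{prop:lift} with $j=d$ and $Z=Y\vee(L/\sk_1L)$.
After replacing $Y$ by the resulting expansion and extending $\psi$, we obtain $\lambda\colon L\to Y$ with $p\lambda=a$.
Then $\phi\psi\lambda\simeq\phi r$, and since $\dim L\le d$, the connectivity of $\phi$ gives $\psi\lambda\simeq r$.

The number of steps is bounded in terms of $d$, each takes polynomial time, and the dimension of $Y$ is bounded in terms of $d$.
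Finally, the order complex of the poset of nondegenerate simplices of the barycentric subdivision of $Y$ is a simplicial complex homotopy equivalent to $Y$ \cite{Jardine}.
In bounded dimension, its size is linear in the size of $Y$.
\end{proof}

\subsection{Reconstruction from Point Samples}\label{sec:samples}
For a compact set $A\subseteq\R^D$, let $A^t$ be the set of points at distance less than $t$ from $A$.
The \emph{weak feature size} $\wfs(A)$ is the infimum of the positive critical values of the distance function to $A$.
For $0<t<t'<\wfs(A)$, the inclusion $A^t\subseteq A^{t'}$ is a homotopy equivalence \cite{CL,CO}.
If $A$ is a neighborhood retract, for example a semialgebraic set or a topological manifold, then these offsets are homotopy equivalent to $A$ itself.

For a finite set $S$, the complex $\Cech_t(S)$ is the nerve of the open balls of radius $t$ around its points, and $\Rips_t(S)$ consists of the subsets of diameter less than $t$.
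There are homotopy equivalences $\Cech_t(S)\simeq S^t$ that commute with the inclusions up to homotopy \cite{CO,BKRR}.

\begin{cor}\label{cor:samples}
Fix $k\ge1$.
Let $A\subseteq\R^D$ be compact, and let a finite set $S\subseteq\mathbb Q^D$ and a rational number $\eps$ satisfy
\[
d_H(A,S)<\eps<\tfrac14\wfs(A).
\]
Assume that $X=A^\eps$ is homotopy equivalent to a CW complex of dimension at most $k$, as is always the case for $k=D$.
From $S$ and $\eps$, one can compute in polynomial time a finite simplicial complex that is homotopy equivalent
\begin{enumerate}
\item[(a)] to $X$, if $X$ is simply connected;
\item[(b)] to the suspension of $X$, if $X$ is connected.
\end{enumerate}
The polynomial depends on $k$ but not on $D$.
If $\eps<\frac16\wfs(A)$, the same can be done from the $(k+1)$-skeleta of $\Rips_{2\eps}(S)\subseteq\Rips_{7\eps}(S)$ alone.
\end{cor}
\begin{proof}
The inclusions \eqref{eq:offsets} hold for $\eta=\eps-d_H(A,S)$.
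By Example~\ref{ex:sandwich}, $X$ is a split image of $\Cech_\eps(S)\subseteq\Cech_{3\eps}(S)$.
Put
\[
L=\sk_k\Cech_\eps(S),\qquad K=\sk_{k+1}\Cech_{3\eps}(S).
\]
By cellular approximation, $s$ and $i$ can be moved into the $k$-skeleta, and the homotopy between $ir|_L$ and the inclusion can be moved into $K$.
So $X$ is also a split image of $L\subseteq K$.
These complexes are computed by testing the smallest enclosing balls of sets of at most $k+2$ points, which takes polynomial time.
After ordering the vertices, Theorem~\ref{thm:main} gives (a).
If $X$ is connected, its suspension is a simply connected split image of the suspended inclusion, which gives (b).

For the last claim, Jung's theorem yields $\Cech_t(S)\subseteq\Rips_{2t}(S)\subseteq\Cech_{\sqrt2\,t}(S)$, and hence
\[
\Cech_\eps\subseteq\Rips_{2\eps}\subseteq\Cech_{3\eps/2}\subseteq\Cech_{7\eps/2}\subseteq\Rips_{7\eps}\subseteq\Cech_{5\eps}.
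\]
We also have $A^\eta\subseteq S^\eps$, $S^{3\eps/2}\subseteq A^{5\eps/2}\subseteq S^{7\eps/2}$ and $S^{5\eps}\subseteq A^{6\eps}$.
Example~\ref{ex:sandwich} therefore applies to the Vietoris--Rips pair, and we conclude as before.
\end{proof}

\end{document}
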